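\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}

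\begin{document}
\title{The centralizer of one Hamiltonian in Mishchenko--Fomenko, Gaudin and Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a simple complex Lie algebra and $\mu$ a regular semisimple element. For very general $\mu$, Rybnikov showed that the Mishchenko--Fomenko algebra $A_\mu\subset S(\g)$ is the centralizer of its quadratic Hamiltonians, and that Vinberg's quantization problem for $A_\mu$ has only one solution. We prove both statements for every $\mu$. Moreover, one Hamiltonian of any degree is enough, provided that it is not a polynomial in the Casimir elements and the Cartan subalgebra. We obtain analogous classical and quantum results for Gaudin models with arbitrary distinct marked points and for Hitchin systems on curves of genus at least three.
\end{abstract}

\section{Introduction}

We begin with the algebras studied in this paper. Let $\g$ be a simple complex Lie algebra of rank $r$ with a Cartan subalgebra $\h$. Let $G$ be the corresponding simply connected group and $T$ the maximal torus. We identify $\g$ with $\g^*$ by the Killing form and fix homogeneous generators $P_1,\dots,P_r$ of $\C[\g]^G$, of degrees $d_1,\dots,d_r$.

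\begin{dfn}
Let $z_1,\dots,z_n$ be distinct complex numbers and let $\mu\in\h$ be either zero or regular. For $(x_1,\dots,x_n)\in\g^n$ put
$$L(z)=\mu+\sum_{i=1}^n\frac{x_i}{z-z_i}.$$
The {\bf Gaudin algebra} $A$ is the subalgebra of the Poisson algebra $S=\C[\g^n]$ generated by the functions $P_j(L(w))$, where $w\in\C\setminus\{z_1,\dots,z_n\}$. If $n=1$ and $\mu$ is regular, it is called the {\bf Mishchenko--Fomenko algebra} \cite{MF} and is denoted by $A_\mu$.
\end{dfn}

Let $K$ be the stabilizer of $\mu$ in $G$, so that $K=G$ or $K=T$, and let $\kk$ be its Lie algebra. The algebra $A$ is Poisson commutative and lies in $S^K$. Let $Z\subset A$ be generated by the functions $P_j(x_i)$ and by the diagonal copy of $S(\kk)^K$. Its elements commute with the whole of $S^K$. Put $N=n-1$ if $\mu=0$, and $N=n$ if $\mu$ is regular. We always assume that
\begin{equation}\label{ass}
N\geq 1,\qquad\text{and}\qquad N\geq 2\ \text{ if }\ \g=\mathfrak{sl}_2 .
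\end{equation}
In the excluded cases $A=Z$.

If $\mu=0$ or $n=1$, the algebra $A$ is graded, and one can try to lift it to $U=U(\g)^{\otimes n}$. For $A_\mu$ this is Vinberg's problem \cite{Vi}.

\begin{dfn}
Assume that $\mu=0$ or $n=1$. A {\bf quantization} of $A$ is a commutative subalgebra $\cA\subset U^K$ such that $\gr\cA=A$.
\end{dfn}

For $n=1$ the invariance is automatic, because $\cA$ has to contain $\h$. Quantizations were constructed in \cite{FFR,Ry2,FFT} from the center of the affine enveloping algebra at the critical level. We write $\cZ$ for the subalgebra of $U^K$ generated by the centers of the $n$ factors and by the center of the diagonal $U(\kk)$.

It is known that $A_\mu$ is a maximal Poisson commutative subalgebra \cite{Ta1,PY}. A finer problem is to recover it from a small part. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. By \cite{Vi}, $A_\mu$ contains the quadratic Hamiltonians
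$$H_\nu=\sum_{\alpha>0}\frac{\alpha(\nu)}{\alpha(\mu)}\,e_\alpha e_{-\alpha},\qquad \nu\in\h .$$

\begin{thm}[Rybnikov \cite{Ry1}]\label{ryb}
For $\mu$ outside a countable union of proper subvarieties of $\h$, the Poisson centralizer of the family $\{H_\nu\}_{\nu\in\h}$ in $S(\g)$ is $A_\mu$, and $A_\mu$ has at most one quantization.
\end{thm}

In type $A$ the uniqueness is due to Tarasov \cite{Ta2}. Rybnikov \cite{Ry3} also proved an analogue of Theorem \ref{ryb} for the universal Gaudin algebra in $S(t^{-1}\g[t^{-1}])$. Centralizers can grow under specialization, so these results leave the following question.

\begin{que}\label{q}
Does Theorem \ref{ryb} hold for every regular $\mu\in\h$? Is a Mishchenko--Fomenko, Gaudin or Hitchin system determined by only one of its Hamiltonians, for all values of the parameters?
\end{que}

We answer both parts affirmatively. To our knowledge the first part was open for a general simple $\g$.

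\begin{thm}\label{t1}
Let $z_1,\dots,z_n$ be any distinct numbers and let $\mu$ be zero or regular.
\begin{enumerate}
\item For every $a\in A\setminus Z$, the Poisson centralizer of $a$ in $S^K$ is $A$.
\item Assume that $\mu=0$ or $n=1$, and let $\cA$ be a quantization of $A$. For every $Q\in\cA\setminus\cZ$, the centralizer of $Q$ in $U^K$ is $\cA$.
\item If $n=1$, or if $\mu=0$ and $n\geq3$, the quantization is unique.
\end{enumerate}
\end{thm}

For Mishchenko--Fomenko algebras one does not have to pass to invariants.

\begin{thm}\label{t2}
Let $r\geq 2$, let $\mu\in\h$ be regular, and let $\cA_\mu$ be the quantization of $A_\mu$. The Poisson centralizer in $S(\g)$ of any element of $A_\mu\setminus Z$ is $A_\mu$. The centralizer in $U(\g)$ of any element of $\cA_\mu\setminus\cZ$ is $\cA_\mu$.
\end{thm}

In particular, if $\nu$ is not proportional to $\mu$, then $A_\mu$ is exactly the algebra of polynomial first integrals of the Euler equation with Hamiltonian $H_\nu$.

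Now let $C$ be a smooth projective curve of genus at least two and $\Bun_G$ the stack of $G$-bundles on $C$. The Hitchin map \cite{Hi} sends $T^*\Bun_G$ to $B=\bigoplus_j H^0(C,K_C^{d_j})$. Beilinson and Drinfeld \cite{BD} proved that the global differential operators on the square root of the canonical bundle of $\Bun_G$ form a commutative algebra $\mathcal D$ with $\gr\mathcal D=\C[B]$. Let $\mathcal D_{\rm rat}\supset\mathcal D$ be the algebra of such operators with rational coefficients.

\begin{thm}\label{t3}
Let $C$ be any curve of genus at least three.
\begin{enumerate}
\item If a rational function on $T^*\Bun_G$ Poisson commutes with a non-constant element of $\C(B)$, then it belongs to $\C(B)$.
\item The centralizer in $\mathcal D_{\rm rat}$ of any non-scalar element of $\mathcal D$ is $\mathcal D$.
\end{enumerate}
\end{thm}

We do not treat curves of genus two, or non-zero elements $\mu$ that are not regular semisimple.

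Let us describe the proof. The general level sets of these systems can be completed to abelian varieties. An additional first integral would have a polar divisor which is not ample on them. We show that no such divisor is available. For the Gaudin model the reason is that the completion adds only one irreducible divisor to the phase space, whatever the parameters are.

\section{First integrals on families of abelian varieties}

In this section $\pi:X\to B^o$ is a smooth projective morphism of smooth irreducible varieties whose fibers $X_b$ are isomorphic to abelian varieties. Let $v\neq0$ be a regular vector field on $X$ tangent to the fibers. A {\bf first integral} is a function $f\in\C(X)$ with $v(f)=0$.

\begin{prop}\label{pole}
Let $f\notin\C(B^o)$ be a first integral and $D$ the support of its polar divisor. For general $b$, the divisor $D_b=D\cap X_b$ is non-empty, and $X_b\setminus D_b$ contains a complete curve.
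\end{prop}
\begin{proof}
The fibers are connected, so $f$ is non-constant on a general fiber and $D_b\neq\emptyset$. Near a general point of a component of $D$, write $f=us^{-m}$, where $s$ is a reduced equation of $D$, $u$ is a unit and $m>0$. Then $m\,v(s)=s\,v(u)/u$. Hence $v$ is tangent to $D$, and its flow preserves $D$.

For general $b$, the flow acts on $X_b$ as a non-trivial one-parameter group of translations. The translations preserving $D_b$ form an algebraic group, which therefore contains an abelian variety of positive dimension. Its orbit through a point of $X_b\setminus D_b$ does not meet $D_b$.
\end{proof}

\begin{cor}\label{crit}
\begin{enumerate}
\item If $\Pic X$ has rank at most one, every first integral belongs to $\C(B^o)$.
\item Let $\Theta\subset X$ be an irreducible divisor such that $X_b\setminus\Theta$ is affine for general $b$. Then every first integral which is regular on $X\setminus\Theta$ belongs to $\C(B^o)$.
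\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $f$ and $D$ are as in Proposition \ref{pole}. In the first case $D_b$ is numerically proportional to the restriction of a relatively ample class. It is effective and non-zero, so it is ample and meets every complete curve. In the second case $D=\Theta$, so $X_b\setminus D_b$ is affine. Both conclusions contradict the proposition.
\end{proof}

The first statement is a form of the argument by which Abugaliev \cite{Ab} proves the density of characteristic leaves in the fibers of a Lagrangian fibration. For compact hyperk\"ahler manifolds, the fact that the generic fiber has Picard number one is due to Oguiso \cite{Og}. The study of integrable systems through the divisor at infinity is classical, see \cite{AMV}.

\section{Hitchin fibrations}

Here we collect the facts on Higgs bundles that we need. Let $C$ be a smooth projective curve and $\cL$ a line bundle of positive degree on it. Let $\cM$ be the stack of pairs $(E,\phi)$, where $E$ is a $G$-bundle and $\phi\in H^0(C,\ad E\otimes\cL)$. The Hitchin map is
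$$\pi:\cM\to\mathbb A=\bigoplus_{j=1}^rH^0(C,\cL^{d_j}),\qquad (E,\phi)\mapsto(P_j(\phi))_j .$$
Locally on $\Bun_G$, the cohomology of $\ad E\otimes\cL$ is computed by a two-term complex of vector bundles, and $\cM$ is the kernel of its differential. Hence every irreducible component of $\cM$ has dimension at least
\begin{equation}\label{low}
\chi(\ad E\otimes\cL)-\chi(\ad E)=\deg\cL\cdot\dim\g .
\end{equation}

\begin{dfn}
The {\bf cameral curve} of $b=(b_j)\in\mathbb A$ is the subscheme of the total space of $\h\otimes\cL$ given by the equations $P_j(y)=b_j$.
\end{dfn}

\begin{thm}[{\cite[\S III]{Fa}, \cite{DG}, \cite[\S\S4.3, 4.7, 4.10, 4.11]{Ng}}]\label{abel}
Let $B\subset\mathbb A$ be an affine subspace whose general point has a smooth connected cameral curve. There is a dense open subset $B^o\subset B$ such that $\pi^{-1}(B^o)$ is a gerbe with finite band over a smooth variety $X$. The morphism $X\to B^o$ is smooth and projective, and its fibers are isomorphic to abelian varieties.
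\end{thm}

In the references this is phrased as follows. Over the locus of smooth connected cameral curves, $\cM$ is a torsor under a smooth Picard stack. Its fibers have finite automorphism groups, their neutral components have abelian varieties as coarse spaces, and their group of components is $\pi_1(G)$, which is trivial here. Projectivity follows after restricting to $B$ and shrinking. We identify rational functions, vector fields and closed subsets on $X$ with those on the gerbe.

\begin{lem}\label{nonempty}
Suppose that at some point $w\in C$ the value of $b\in\mathbb A$ is the image of a regular semisimple element. Then $\pi^{-1}(b)\neq\emptyset$.
\end{lem}
\begin{proof}
The half-sum $\rho^\vee$ of the positive coroots is a cocharacter of the adjoint group $G_{\rm ad}$. The Kostant section gives a Higgs field with invariants $b$ on the $G_{\rm ad}$-bundle $\rho^\vee(\cL)$. On a formal disc around $w$ with coordinate $t$, this field is conjugate to an element of $\h[[t]]$. So it remains a Higgs field when we reglue the bundle by $t^\lambda$, for any coweight $\lambda$. Regluing changes the topological type by the class of $\lambda$ in $\pi_1(G_{\rm ad})$. For a suitable $\lambda$ the type becomes trivial, and then the bundle lifts to $G$.
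\end{proof}

For $\cL=K_C$ we have $\cM=T^*\Bun_G$ and $\dim\mathbb A=\dim\Bun_G$. Theorem \ref{abel} applies to $B=\mathbb A$, the variety $X$ is symplectic, and its fibers are Lagrangian \cite{Hi,Fa}. We will also use the following results.

\begin{thm}\label{facts}
Let $C$ have genus at least three and let $\cL=K_C$.
\begin{enumerate}
\item $\Pic\Bun_G\cong\Z$ {\rm\cite{LS,So}}.
\item The points $(E,\phi)\in X$ for which $E$ is not stable form a subset of codimension at least two {\rm\cite[Theorem II.6]{Fa}}.
\item The nilpotent cone $\pi^{-1}(0)$ is Lagrangian. In particular, a general $G$-bundle has no non-zero nilpotent Higgs field {\rm\cite{Fa,Gi}}.
\end{enumerate}
\end{thm}

\section{The divisor at infinity of a Gaudin model}

We return to the notation of the introduction. Take $C=\pr^1$ and $\cL=\cO(N)$. The polynomial
$$\phi(z)=L(z)\prod_{i=1}^n(z-z_i)$$
has degree at most $N$, so it is a Higgs field on the trivial bundle. If $\mu=0$, we obtain in this way every polynomial of degree at most $N$, and we put $B=\mathbb A$. If $\mu$ is regular, we obtain those whose coefficient of $z^N$ is $\mu$. We then let $B\subset\mathbb A$ be the affine subspace on which the top coefficient of $b_j$ equals $P_j(\mu)$ for all $j$. In both cases $A$ is the image of $\C[B]$ in $S$.

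Put $\cM_B=\pi^{-1}(B)$. The fiber of $(P_1,\dots,P_r)$ through a regular semisimple element is one reduced orbit. Hence, in both cases, the open substack of $\cM_B$ where $E$ is trivial is $[\g^n/K]$. Denote its complement by $\Theta$. This section is devoted to the following statement and to its consequences.

\begin{thm}\label{theta}
The stack $\cM_B$ is irreducible, and $\Theta$ is irreducible of codimension one.
\end{thm}

The proof needs a lemma for the case $N=1$. Let $\theta$ be the highest root.

\begin{lem}\label{hyp}
Let $r\geq2$ and let $\mu\in\h$ be regular. The hypersurface $(x,e_\theta)=0$ in the orbit $G\mu$ is irreducible.
\end{lem}
\begin{proof}
The orbit $G\mu\cong G/T$ is an affine bundle over the flag variety. Its fiber over a Borel subalgebra $\mathfrak b$ is a translate of $[\mathfrak b,\mathfrak b]$. The function $(x,e_\theta)$ is affine on this fiber, and it is constant only if $e_\theta\in\mathfrak b$. Such $\mathfrak b$ form the Springer fiber of $e_\theta$, whose codimension is $\frac12\dim Ge_\theta\geq2$. So no component of the hypersurface lies over the Springer fiber. Over its complement, the hypersurface is a bundle of affine hyperplanes.
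\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
Let $m=\dim[\g^n/K]$. It equals $N\dim\g$ if $\mu=0$, and $N\dim\g-r$ if $\mu$ is regular. By \eqref{low}, every component of $\cM_B$ has dimension at least $m$.

By Grothendieck's theorem, the $G$-bundles $E_\lambda$ on $\pr^1$ are indexed by the dominant elements $\lambda$ of the coroot lattice, and
$$\ad E_\lambda=\cO^{\oplus r}\oplus\bigoplus_\alpha\cO(\alpha(\lambda)).$$
This gives a locally finite stratification of $\cM_B$ by substacks $\cM_\lambda$. We claim that
\begin{equation}\label{codim}
\dim\cM_\lambda=m-c(\lambda),\qquad\text{where}\quad c(\lambda)=\sum_{\alpha(\lambda)\geq2}\min(\alpha(\lambda)-1,N).
\end{equation}
If $\mu=0$, then $\cM_\lambda$ is the quotient of $H^0(\ad E_\lambda(N))$ by $\Aut E_\lambda$. Its dimension is $h^0(\ad E_\lambda(N))-h^0(\ad E_\lambda)$. The summand $\cO^{\oplus r}$ contributes $rN$ to this difference. A pair of roots $\pm\alpha$ with $k=\alpha(\lambda)\geq0$ contributes $2N$ if $k\leq1$, and $2N-\min(k-1,N)$ if $k\geq2$. This gives \eqref{codim}.

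If $\mu$ is regular, we must also impose the condition $\phi(\infty)\in G\mu$. Evaluation at $\infty$ maps $H^0(\ad E_\lambda(N))$ linearly onto
$$V_\lambda=\h\oplus\bigoplus_{\alpha(\lambda)\geq-N}\g_\alpha .$$
The cone of nilpotent elements of $V_\lambda$ meets $\h$ only at $0$, so it has codimension $r$ in $V_\lambda$. The $P_j$ are homogeneous, so all fibers of $(P_1,\dots,P_r):V_\lambda\to\C^r$ have codimension $r$. Thus the condition lowers the dimension by exactly $r$, and \eqref{codim} holds again.

We will use the following standard fact: an element $\nu$ of the coroot lattice with $|\alpha(\nu)|\leq1$ for all roots $\alpha$ is zero. (A non-zero $\nu$ would be conjugate to a minuscule coweight, and these do not lie in the coroot lattice.) It shows that $c(\lambda)>0$ for $\lambda\neq0$. Hence $[\g^n/K]$ is dense in $\cM_B$, and $\cM_B$ is irreducible.

Suppose that $c(\lambda)=1$. Then $\theta$ is the only root with $\alpha(\lambda)\geq2$. Moreover $\theta(\lambda)=2$. For $r\geq2$ this holds because $\theta$ is a sum of two positive roots, and for $r=1$ because $N\geq2$. On every other positive root, both $\lambda$ and $\theta^\vee$ take values in $\{0,1\}$. Applying the fact above to $\lambda-\theta^\vee$, we get $\lambda=\theta^\vee$.

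The stratum $\cM_{\theta^\vee}$ is irreducible. This is clear for $\mu=0$. For regular $\mu$, it is enough to know that $V_{\theta^\vee}\cap G\mu$ is irreducible. If $N\geq2$, then $V_{\theta^\vee}=\g$. If $N=1$, then $V_{\theta^\vee}=e_\theta^\perp$ and $r\geq 2$, so Lemma \ref{hyp} applies.

Finally, $\ad E(-1)$ has Euler characteristic zero, and it is acyclic exactly when $E$ is trivial. So $\Theta$ is locally the zero set of a determinant, and all its components have codimension one. Therefore $\Theta$ is the closure of $\cM_{\theta^\vee}$.
\end{proof}

\begin{lem}\label{cam}
The cameral curve of a general point of $B$ is smooth and connected.
\end{lem}
\begin{proof}
For $z\in\C$, evaluation at $z$ is a surjective affine map $B\to\C^r$. The same holds for $z=\infty$ if $\mu=0$. If $\mu$ is regular, all cameral curves are \'etale over $\infty$. So the total space of the family of cameral curves over $B$ is smooth, and a general member is smooth.

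View the $b_j$ as binary forms. The equations $P_j(y)=b_j(s,t)$ define a weighted cone in $\h\times\C^2$, which is a complete intersection of dimension two. By Hartshorne's connectedness theorem, it stays connected after removing the vertex. The cameral curve is the quotient of the punctured cone by $\C^*$.
\end{proof}

So Theorem \ref{abel} provides a family $X\to B^o$. We take $B^o$ to be a principal open subset of $B$. By Theorem \ref{theta}, the map $\g^n\to B$ is dominant, and we may identify $A$ with $\C[B]$. Since $\sum_j(2d_j-1)=\dim\g$, the fibers $X_b$ have dimension
$$m-\dim B=\sum_{j=1}^r\big((d_j-1)N-1\big),$$
which is positive by \eqref{ass}.

Over $B^o$ the group $K$ acts on $\g^n$ with finite stabilizers. So all its orbits there are closed, and $X\setminus\Theta$ is the preimage of $B^o$ in the affine variety $\operatorname{Spec}S^K$. In particular, $X_b\setminus\Theta$ is affine. It follows that $\Theta$ meets every $X_b$, so $\Theta$ dominates $B$.

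\begin{cor}\label{sat}
We have $S\cap\C(B)=A$.
\end{cor}
\begin{proof}
Let $\Delta\subset B$ be an irreducible hypersurface. A general $b\in\Delta$ satisfies the assumption of Lemma \ref{nonempty}. Indeed, for regular $\mu$ one can take $w=\infty$. For $\mu=0$, the set of $b$ for which both $w=0$ and $w=\infty$ fail has codimension two.

Hence some component of $\pi^{-1}(\Delta)$ dominates $\Delta$. It has codimension one in $\cM_B$. It differs from $\Theta$, which dominates $B$, so by Theorem \ref{theta} it meets $[\g^n/K]$. Thus the image of $\g^n$ contains a dense subset of $\Delta$.

Now let $f=f_1/f_2\in S$, where $f_1,f_2\in\C[B]$ are coprime. By the above, $f_1$ vanishes on every component of the zero set of $f_2$. So $f_2$ is constant.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

To apply Corollary \ref{crit} to the Gaudin model, we check that the Hamiltonian vector fields extend across $\Theta$, and we determine when they vanish.

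\begin{lem}\label{ext}
For $a\in A$, the derivation $\{a,\cdot\}$ of $S^K$ extends to a regular vector field $v_a$ on $X$ tangent to the fibers.
\end{lem}
\begin{proof}
By the Leibniz rule we may assume that $a=P(L(w))$ with $P\in\C[\g]^G$. Put $\xi=\nabla P(L(w))$, so that $[\xi,L(w)]=0$. Up to a common sign, Hamilton's equations are $\dot x_i=[\xi,x_i]/(w-z_i)$. They give
\begin{equation}\label{lax}
\dot L(z)=\Big[\xi,\frac{L(z)-L(w)}{w-z}\Big]=\Big[\frac{\xi}{w-z},L(z)\Big].
\end{equation}

For any $(E,\phi)\in\cM_B$ put $L=\phi/\prod_i(z-z_i)$. Cover $\pr^1$ by $W_0=\pr^1\setminus\{w\}$ and $W_1=\C\setminus\{z_1,\dots,z_n\}$. The section
$$\gamma(z)=\frac{\nabla P(L(z))}{w-z}\in H^0(W_0\cap W_1,\ad E)$$
commutes with $\phi$. Regluing $E$ by $1+\varepsilon\gamma$, where $\varepsilon^2=0$, therefore gives a first-order deformation of $(E,\phi)$ with the same invariants. The construction is functorial in families, so it defines a vector field on $\cM_B$ tangent to the fibers of $\pi$.

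If $E$ is trivial, $\gamma$ is the sum of $\xi/(w-z)$, which is regular on $W_0$ and vanishes at $\infty$, and of a function regular on $W_1$. This decomposition trivializes the deformed bundle. In this trivialization the deformation of $L$ is \eqref{lax}, up to sign.
\end{proof}

\begin{lem}\label{center}
We have $A\neq Z$, and $v_a\neq0$ for every $a\in A\setminus Z$.
\end{lem}
\begin{proof}
The algebra $Z$ is generated by $r(n+1)$ affine functions on $B$. The first $rn$ are the values $b_j(z_i)$. For $\mu=0$ the other $r$ are the top coefficients $P_j(\sum x_i)$. For regular $\mu$ they are the coefficients following the top ones. These equal $(\nabla P_j(\mu),\sum x_i)$ up to constants, and the gradients $\nabla P_j(\mu)$ form a basis of $\h$. It follows that $Z$ is algebraically closed in $A=\C[B]$. Also $A\neq Z$, because $\dim B-r(n+1)=\sum_j((d_j-1)N-1)>0$.

Suppose that $v_a=0$, and let $x\in\g^n$ be general. Then the Hamiltonian vector of $a$ at $x$ is tangent to the $K$-orbit, so it is given by the action of some $\eta\in\kk$. If $\mu=0$, then $\eta$ commutes with the regular element $\sum x_i$, because this element is preserved by the flow of the invariant function $a$. So $\eta$ is a combination of the gradients $\nabla P_j(\sum x_i)$. If $\mu$ is regular, then $\eta\in\h\subset Z$.

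In both cases, the Hamiltonian vector of $a$ at $x$ coincides with that of an element of $Z$. The kernel of the Poisson tensor at $x$ is spanned by the differentials of the $P_j(x_i)$. Hence $d_xa$ lies in the span of the differentials of elements of $Z$. So $a$ is algebraic over $Z$, and $a\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(1) Let $a\in A\setminus Z$ and let $f\in S^K$ commute with $a$. By Lemmas \ref{ext} and \ref{center}, $f$ is a first integral of the non-zero field $v_a$. It is regular on $X\setminus\Theta$. By Theorem \ref{theta} and Corollary \ref{crit}(2), $f\in\C(B)$. By Corollary \ref{sat}, $f\in A$.

(2) The algebra $\cZ$ is central in $U^K$, so $\cA\cZ$ is commutative. Its associated graded algebra is Poisson commutative and contains $A$. By (1) it equals $A$, and hence $\cZ\subset\cA$.

Replace $Q$ by an element of minimal degree in $Q+\cZ$. This does not change its centralizer in $U^K$. Since $\gr\cZ\supset Z$, the symbol $a$ of $Q$ now lies in $A\setminus Z$. If $R\in U^K$ commutes with $Q$, its symbol Poisson commutes with $a$, so it lies in $A$. Subtracting from $R$ an element of $\cA$ with the same symbol, we lower the degree and stay in the centralizer. By induction, $R\in\cA$.

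(3) There is a homogeneous quadratic element $a\in A\setminus Z$. For $n=1$ take $H_\nu$ with $\nu\notin\C\mu$. For $\mu=0$ and $n\geq3$ take $\sum_{i>1}(x_1,x_i)/(z_1-z_i)$. Let $\cA$ and $\cA'$ be quantizations, and let $Q\in\cA$ and $Q'\in\cA'$ have symbol $a$. Then $Q-Q'$ is a $K$-invariant element of degree at most one. It lies in $\C\oplus\h$ in the first case and in $\C$ in the second. So $Q\in\cA'$. The induction in (2) applies to $Q$ and shows that $\cA$ and $\cA'$ both equal its centralizer in $U^K$.
\end{proof}

We turn to Theorem \ref{t2}. Now $n=1$, $r\geq2$ and $\mu$ is regular. We need the following result.

\begin{thm}[Tarasov \cite{Ta1}, Kostant \cite{Ko}]\label{hess}
Choose any system of positive roots. Let $\mathfrak b_-$ be the negative Borel subalgebra and $e$ a sum of non-zero simple root vectors. Then restriction of functions gives an isomorphism $A_\mu\cong\C[e+\mathfrak b_-]$.
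\end{thm}

Let $\tau$ be the Chevalley anti-involution of $\g$. It is the identity on $\h$ and exchanges $\g_\alpha$ with $\g_{-\alpha}$. It preserves the polynomials $P_j$, since invariants are determined by their restrictions to $\h$. Hence $\tau$ fixes $A_\mu$ pointwise. On $S(\g)$ it reverses the sign of the Poisson bracket and of the weights.

\begin{lem}\label{weight}
Let $f\in S(\g)$ be a non-zero vector of weight $\chi$. If $f\cdot\tau f\in A_\mu$, then $\chi=0$.
\end{lem}
\begin{proof}
Since $A_\mu$ is graded, we may replace $f$ by its component of top degree. Suppose that $\chi\neq0$. The prime factors of $f$ are homogeneous weight vectors. So one of them, say $p$, has a weight $\psi\neq0$. Let $d$ be its degree.

The prime $p$ divides a non-zero element of the polynomial ring $A_\mu$. Hence it divides an element $c$ which is irreducible in $A_\mu$. The prime $\tau p$ also divides $c=\tau c$. It is not proportional to $p$, because its weight is $-\psi$. So $p\cdot\tau p$ divides $c$.

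Fix any system of positive roots. By Theorem \ref{hess}, the restriction of $c$ to $e+\mathfrak b_-$ is irreducible. Hence one of $p$ and $\tau p$ restricts to a non-zero constant, and in particular does not vanish at $e$. The element $\rho^\vee(t)$ multiplies $e$ by $t$. Comparing the weight with the degree, we get $|\langle\psi,\rho^\vee\rangle|=d$.

This holds for every system of positive roots. Choose one for which $\psi$ is dominant, and a simple root $\alpha$ with $\langle\psi,\alpha^\vee\rangle>0$. Then $\langle\psi,\rho^\vee\rangle=d$. The number $\langle\psi,s_\alpha\rho^\vee\rangle=d-\langle\psi,\alpha^\vee\rangle$ is smaller than $d$, so it equals $-d$. Thus
$$\langle\psi,\alpha^\vee\rangle=2d=\sum_{\beta>0}\langle\psi,\beta^\vee\rangle .$$
Since $r\geq2$, there is a simple root $\alpha'$ adjacent to $\alpha$. The positive coroot $\alpha^\vee+\alpha'^\vee$ gives a second positive term on the right, and all terms are non-negative. This is a contradiction.
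\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $a\in A_\mu\setminus Z$. Its centralizer is $T$-stable, so it is spanned by weight vectors. Let $f\neq0$ be one of them. Then $\tau f$ also commutes with $a$, and $f\cdot\tau f$ has weight zero. By Theorem \ref{t1}(1), $f\cdot\tau f\in A_\mu$. By Lemma \ref{weight}, $f$ has weight zero, and Theorem \ref{t1}(1) gives $f\in A_\mu$.

Extend $\tau$ to an anti-involution of $U(\g)$. By the uniqueness of the quantization, it preserves $\cA_\mu$. It has order two and acts trivially on $\gr\cA_\mu$, so it fixes $\cA_\mu$ pointwise. Let $Q\in\cA_\mu\setminus\cZ$, and let $R\neq0$ be a weight vector commuting with $Q$. Then $R\cdot\tau R\in\cA_\mu$ by Theorem \ref{t1}(2). Lemma \ref{weight}, applied to the symbol of $R$, shows that $R$ has weight zero. So $R\in\cA_\mu$ by Theorem \ref{t1}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
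(1) Let $a\in\C(B)$ be non-constant. Take $X\to B^o$ from Theorem \ref{abel} with $\cL=K_C$, and shrink $B^o$ so that $a$ is regular on it. The Hamiltonian vector field of $a$ is non-zero and tangent to the fibers. By Corollary \ref{crit}(1), it is enough to show that $\Pic X$ has rank at most one.

Let $W\subset\cM$ be the open substack where $E$ is stable. It is a vector bundle over an open substack of the smooth stack $\Bun_G$. By Theorem \ref{facts}(1), the Picard groups of $W$ and of its open substack $W\cap\pi^{-1}(B^o)$ are cyclic. By Theorem \ref{facts}(2), the second group equals $\Pic\pi^{-1}(B^o)$. The group $\Pic X$ embeds in it, because $\pi^{-1}(B^o)$ is a gerbe over $X$.

(2) Let $Q\in\mathcal D$ be non-scalar. Its symbol is a non-constant element of $\C[B]$. Let $R\in\mathcal D_{\rm rat}$ commute with $Q$. By (1), the symbol of $R$ can be written as $f_1/f_2$ with coprime $f_1,f_2\in\C[B]$. This symbol is a polynomial on the cotangent space $H^0(C,\ad E\otimes K_C)$ at a general bundle $E$.

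This space has the same dimension as $B$. By Theorem \ref{facts}(3), the homogeneous components of the Hitchin map have no common zero on it other than $0$. So it maps onto $B$. Hence $f_1$ vanishes wherever $f_2$ does, and $f_2$ is constant. Thus the symbol of $R$ lies in $\C[B]=\gr\mathcal D$. We subtract from $R$ an element of $\mathcal D$ with the same symbol and conclude by induction on the order.
\end{proof}

\end{document}
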